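\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\nl}{n^{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp blow-up rate for the 3D Zakharov system]{The self-similar rate is a lower bound for blow-up in the Zakharov system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35B44}
\keywords{Zakharov system, singular solutions, blow-up rate, supersonic collapse}

\begin{document}

\begin{abstract}
We study solutions of the scalar Zakharov system in $\R^3$ with data in $H^{\ell+1/2}\times H^\ell\times H^{\ell-1}$, $0\le\ell<3/2$, that become singular at a finite time $t^*$. We prove that
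$$\norm{\psi(t)}_{H^{\ell+1/2}}+\norm{n(t)}_{H^\ell}+\norm{n_t(t)}_{H^{\ell-1}}\ge c\,(t^*-t)^{-\frac13(1+2\ell)},$$
which improves the exponent $\frac14(1+2\ell)^-$ of Colliander, Czubak and Sulem (2013). The bound remains true with a weaker norm of $n_t$, and in that form it is attained by the solutions of Yin (2026). For finite energy solutions we obtain sharp bounds involving the density alone. For $1/2<\ell<5/2$, we show that $\norm{n_t}_{H^{\ell-1}}$ reaches the faster, optimal rate $(t^*-t)^{-\frac23(1+\ell)}$ along a sequence of times. The proof combines restriction estimates on the time scale of the Schr\"odinger equation with an adiabatic energy estimate on the much longer time scale of the collapse.
\end{abstract}

\maketitle

\section{Introduction}

Langmuir waves in a plasma are modeled by the Zakharov system \cite{Z72}, whose scalar version reads
\begin{align}
&i\partial_t\psi+\Delta\psi=n\psi,\label{z1}\\
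&\partial_{tt}n-\Delta n=\Delta|\psi|^2.\label{z2}
\end{align}
Here $\psi(t,x)\in\C$ is the envelope of the electric field and $n(t,x)\in\R$ is the fluctuation of the ion density. The mass $M=\norm{\psi}_{L^2}^2$ is conserved.

Local wellposedness in the energy space is due to Bourgain and Colliander \cite{BC96}. Ginibre, Tsutsumi and Velo \cite{GTV97} treated a range of Sobolev spaces which, in three dimensions, includes
$$H_\ell=H^{\ell+1/2}\times H^\ell\times H^{\ell-1},\qquad \ell\ge0.$$
Lower regularities were reached in \cite{BH11}, \cite{S21}. Merle \cite{M96b} showed that radial solutions of negative energy blow up in finite or infinite time, and Liu \cite{L26} has now proved that the time is finite. Throughout, $t^*<\infty$ is the maximal time of existence and
$$\tau=t^*-t.$$

In two dimensions, the slowest possible blow-up in the energy space is known. Merle \cite{M96a} proved that $\norm{\nabla\psi}_{L^2}$ and $\norm{n}_{L^2}$ are at least $c\tau^{-1}$, and the self-similar solutions of Glangetas and Merle \cite{GM94} have this rate.

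In three dimensions the collapse is supersonic and only asymptotically self-similar \cite{ZS81}:
\begin{equation}\label{ss}
|\psi|\sim\tau^{-1}P(\tau^{-2/3}x),\qquad n\sim\tau^{-4/3}N(\tau^{-2/3}x).
\end{equation}
The profiles were obtained by Masselin \cite{Ma01a}, and Yin \cite{Y26} recently constructed exact solutions with this behavior. In the regime \eqref{ss}, the norms $\norm{\psi}_{H^{\ell+1/2}}$ and $\norm{n}_{H^\ell}$ grow like $\tau^{-(1+2\ell)/3}$.

Much less was known about arbitrary singular solutions. Masselin \cite{Ma01b} proved the divergence of certain space-time norms of $n$. Colliander, Czubak and Sulem \cite{CCS13} proved, for $0\le\ell\le1$, that the $H_\ell$ norm is at least $c\tau^{-\frac14(1+2\ell)^-}$. They pointed out the gap between this exponent and that of \eqref{ss}; see also \cite[Remark 2.9]{CCS19}. To our knowledge their bound has not been improved. We show that the self-similar exponent is a lower bound for every singular solution.

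\begin{theorem}\label{T1}
Let $0\le\ell<3/2$, and let $(\psi,n)$ be a solution in $\R^3$ with data in $H_\ell$ and $t^*<\infty$. There is $c=c(\ell,M)>0$ such that for $0\le t<t^*$,
\begin{equation}\label{T1a}
\norm{\psi(t)}_{H^{\ell+1/2}}+\norm{n(t)}_{H^\ell}+\norm{(\tau^{-1}+\ip{\nabla})^{-1}n_t(t)}_{H^\ell}\ge c\,\tau^{-\frac13(1+2\ell)}.
\end{equation}
In particular,
\begin{equation}\label{T1sum}
\norm{\psi(t)}_{H^{\ell+1/2}}+\norm{n(t)}_{H^\ell}+\norm{n_t(t)}_{H^{\ell-1}}\ge c\,\tau^{-\frac13(1+2\ell)}.
\end{equation}
Moreover, for $t^*/2\le t<t^*$,
\begin{equation}\label{T1b}
\sup_{t-\tau\le s\le t}\big(\norm{\psi(s)}_{H^{\ell+1/2}}+\norm{n(s)}_{H^\ell}\big)\ge c\,\tau^{-\frac13(1+2\ell)}.
\end{equation}
\end{theorem}

When the energy is finite, $\psi$ can be removed, and the regularity index can be lowered to any value above the critical one, $-1/2$.

\begin{theorem}\label{T2}
Let the data be in $H^1\times L^2\times H^{-1}$, with $t^*<\infty$, and let $-1/2<\sigma<3/2$. There is $c=c(\sigma,M)>0$ such that for $t$ close to $t^*$,
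\begin{align}
\norm{n(t)}_{H^\sigma}+\norm{(\tau^{-1}+\ip{\nabla})^{-1}n_t(t)}_{H^\sigma}&\ge c\,\tau^{-\frac13(1+2\sigma)},\label{T2a}\\
\sup_{t-\tau\le s\le t}\norm{n(s)}_{H^\sigma}&\ge c\,\tau^{-\frac13(1+2\sigma)}.\label{T2b}
\end{align}
\end{theorem}

In the regime \eqref{ss}, the largest term in \eqref{T1sum} is the third one, which is of order $\tau^{-2(1+\ell)/3}$. For $\ell>1/2$ this faster rate is also universal, in an averaged sense.

\begin{corollary}\label{C}
If the data are in $H_\ell$ with $1/2<\ell<5/2$, and $t^*<\infty$, then for $t$ close to $t^*$,
\begin{equation}\label{Ca}
\int_0^t\norm{n_t(s)}_{H^{\ell-1}}ds\ge c\,\tau^{-\frac13(2\ell-1)},\quad\text{and so}\quad
\limsup_{t\to t^*}\tau^{\frac23(1+\ell)}\norm{n_t(t)}_{H^{\ell-1}}>0.
\end{equation}
If $0\le\ell\le1/2$, the data are in $H^1\times H^\ell\times H^{\ell-1}$, and $t^*<\infty$, then for every $\kappa<\ell+1/2$,
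\begin{equation}\label{Cb}
\limsup_{t\to t^*}\tau^\kappa\big(\norm{n(t)}_{H^\ell}+\norm{n_t(t)}_{H^{\ell-1}}\big)=\infty.
\end{equation}
\end{corollary}

\begin{remark}\label{sharp}
The bounds \eqref{T1a}, \eqref{T1b}, \eqref{T2a}, \eqref{T2b} and \eqref{Ca} are optimal in the whole stated ranges. The solutions of \cite{Y26} satisfy the reverse inequalities, as we check at the end of Section \ref{S4}.
\end{remark}

\begin{remark}
For the unweighted sum in \eqref{T1sum}, the best exponent along a sequence of times is therefore $\frac23(1+\ell)$ when $1/2<\ell<5/2$. We do not determine it for $\ell<1/2$. Nor do we determine the best exponent for this sum at every time, which lies between $\frac13(1+2\ell)$ and $\frac23(1+\ell)$. Note also that our constants depend on the mass.
\end{remark}

As in \cite{CCS13}, which follows Weissler \cite{W81} and Cazenave and Weissler \cite{CW90}, the rate is deduced from a lower bound on the lifespan. For a solution concentrated at length $\eps$, the contraction argument of \cite{CCS13} covers about one Schr\"odinger time $\eps^2$, whereas the collapse takes a time $\eps^{3/2}$. We therefore have to cross $\eps^{-1/2}$ Schr\"odinger times without loss. Two facts make this possible. First, over each of them the density changes by only $O(\eps^{1/2})$ in a suitable critical norm. Second, a potential that varies so slowly nearly preserves the energy of the linear Schr\"odinger equation, so its propagator stays bounded on $H^1$ and, by interpolation, on $H^{1/2}$.

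Several of the tools are borrowed. The use of uniform resolvent estimates in the norms $L^p_xL^2_t$ for time-dependent potentials goes back to Ruiz and Vega \cite{RV94}; see also Goldberg \cite{G07}. It replaces here the convolution estimates of Bejenaru and Herr \cite{BH11}. Nonresonant interactions are integrated by parts in time, as in the normal form of Guo and Nakanishi \cite{GN14}. Rescaling is combined with the energy as in \cite{M96a}.

Section 2 contains the rescaling, the function spaces and the linear estimates. In Section 3 we estimate the two nonlinear terms over one Schr\"odinger time. In Section 4 we iterate these estimates and prove the results stated above.

\section{Preliminary estimates}

We use the Cauchy theory of \cite{GTV97} in the following form. If $\sigma\ge0$, $\sigma\le s\le\sigma+1$ and $2s\ge\sigma+1$, the system is locally wellposed in $H^s\times H^\sigma\times H^{\sigma-1}$, with continuous dependence on the data and a time of existence depending only on their norm. Regularity persists (see also \cite{BH11}): a solution with data in $H_\ell$ remains in $H_\ell$ as long as it exists in $H_0$. Indeed, \eqref{z1} is linear in $\psi$ and the source in \eqref{z2} depends only on $\psi$, so the bilinear estimates of \cite{GTV97} raise $s$ and $\sigma$ in turn, by steps of at most $1/4$.

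Thus $t^*$ is the maximal time in $H_0$, and on compact subintervals of $[0,t^*)$ the solution is a limit in $C_tH_0$ of $H^\infty$ solutions. We prove the a priori estimates for $H^\infty$ functions. Those of Section \ref{S4} then extend to $H_0$ solutions by approximation.

Let $\eps\le1/2$ be a power of $2$ and let $t_0$ be a time. The functions
\begin{equation}\label{scale}
\psi^\eps(t,x)=\eps^{3/2}\psi(t_0+\eps^2t,\eps x),\qquad n^\eps(t,x)=\eps^2n(t_0+\eps^2t,\eps x)
\end{equation}
have the same mass $M$ and solve
\begin{equation}\label{Z}
i\partial_t\psi+\Delta\psi=n\psi,\qquad \partial_{tt}n-\eps^2\Delta n=\eps\Delta|\psi|^2.
\end{equation}
We set
$$\gamma=\eps^{1/2},\qquad K=\eps^{-1},\qquad\Omega=\gamma+\eps|\nabla|.$$
The goal is to control solutions of \eqref{Z} for times of order $1/\gamma$. Implicit constants may depend on $\ell$ or $\sigma$, but never on $\eps$.

Fix a smooth, radially nonincreasing $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $k\in\{1,2,4,\dots\}$, let $P_{\le k}$ be the multiplier $\chi(\xi/k)$, and put $P_{\le k}=0$ for $k<1$. Let $P_k=P_{\le k}-P_{\le k/2}$ and $P_{>k}=1-P_{\le k}$. We write $f_k=P_kf$, and similarly $f_{\le k}$ and $f_{>k}$. These operators are convolutions in $x$, so Bernstein's inequalities hold in $L^p_xL^q_t$.

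For $j\in2^{\mathbb Z}$, put $[f]_j=\norm{\hat f}_{L^2(j\le|\xi|<2j)}$ and $\omega_j=\min(j^{3/2},j^{-1/2})$. The density will be measured in the norms
$$\norm{f}_B=\sum_j\omega_j[f]_j,\qquad
\norm{f}_Y=\sum_{j\le K}(1+\gamma j)\omega_j[f]_j+\Big(\sum_{j>K}[f]_j^2\Big)^{1/2}.$$
Both are monotone in $|\hat f|$. The weight $(1+\gamma j)\omega_j$ is comparable to $1$ for $j\sim K$, and its sum over $1\le j\le K$ is bounded. Hence
\begin{equation}\label{emb}
\norm{f_1}_{L^\infty}+\sum_{k\ge2}k^{-1/2}\norm{f_k}_{L^2}\lesssim\norm{f}_B\lesssim\norm{f}_Y\lesssim\norm{f}_{\dot H^\ell},\qquad0\le\ell<\tfrac32,
\end{equation}
and, since $\gamma+\eps j=\gamma(1+\gamma j)$,
\begin{equation}\label{OmY}
\norm{\Omega^{-1}g}_Y\sim\gamma^{-1}\sum_{j\le K}\omega_j[g]_j+\eps^{-1}\Big(\sum_{j>K}j^{-2}[g]_j^2\Big)^{1/2}.
\end{equation}
For $k\ge2$ we have $\norm{P_k|u|^2}_{L^2}\lesssim k^{-1/2}\norm{\nabla|u|^2}_{L^{3/2}}\lesssim k^{-1/2}\norm{u}_{H^1}^2$. Therefore
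\begin{equation}\label{form}
\Big|\int f|u|^2dx\Big|\lesssim\norm{f}_B\norm{u}_{H^1}^2.
\end{equation}

For functions of $(t,x)$ and a time interval $I$, define
\begin{align*}
y[n](t)&=\norm{n(t)}_Y+\norm{\Omega^{-1}\partial_tn(t)}_Y,\\
\norm{V}_{Z(I)}&=\sup_{t\in I}\big(\norm{V}_B+\gamma\norm{V_{>1}}_{L^2}+\gamma^{-1}\norm{\partial_tV_{>1}}_{H^{-1}}\big).
\end{align*}
Comparing weights with the help of \eqref{OmY} gives
\begin{equation}\label{yZ}
\norm{n}_{Z(I)}+\gamma^{-1}\norm{P_{>K}n}_{Z(I)}+\gamma^{-1}\sup_I\norm{\partial_tP_{\le K}n}_B\lesssim\sup_Iy[n].
\end{equation}
By Duhamel's formula and $\norm{|\psi|^2}_{L^1}=M$, any part of $(n,n_t)$ with bounded frequency stays bounded in $L^2$ on bounded time intervals. Consequently, \emph{a solution of \eqref{Z} can be continued as long as $\norm{\psi}_{H^{1/2}}$ and $\norm{n}_Z$ remain bounded}.

For a solution of \eqref{Z}, we write $n=\nl+r$, where
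$$\nl(t)=\cos(\eps t|\nabla|)n(0)+\frac{\sin(\eps t|\nabla|)}{\eps|\nabla|}n_t(0).$$
If $|t|\le1/\gamma$, then $|\sin(\eps t|\xi|)|/(\eps|\xi|)\le2/(\gamma+\eps|\xi|)$. Thus, for such $t$,
\begin{equation}\label{free}
y[\nl](t)\lesssim y[n](0),\qquad\norm{\nl(t)}_B\lesssim\norm{n(0)}_B+\norm{\Omega^{-1}n_t(0)}_B.
\end{equation}

From here to the end of Section 3, all space-time norms are taken over an interval $I=[0,t_1]$ with $t_1\le1$. We shall use the elementary inequality
\begin{equation}\label{sup}
\sup_I|f|^2\le|f(0)|^2+2\norm{f}_{L^2_t}\norm{\partial_tf}_{L^2_t}.
\end{equation}
For sequences indexed by $k\in\{1,2,4,\dots\}$, set
$$\norm{d}_*=\norm{d}_{\ell^2}+\sum_{k\le K}|d_k|,\qquad\tilde d_k=\sum_j\min(j/k,k/j)^{1/4}d_j.$$
The map $d\mapsto\tilde d$ is bounded on $\ell^1$, on $\ell^2$, and for the norm $\norm{\cdot}_*$.

\begin{lemma}\label{Lab}
Let $\norm{V}_Z\le1$. Put $a_1=b_1=0$ and, for $k\ge2$,
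$$a_k=k^{-1/2}\norm{V_k}_{L^2_xL^\infty_t},\qquad b_k=k^{-1/2}\norm{V_k}_{L^\infty_tL^2_x}\le a_k.$$
Then $\norm{a}_*+\norm{b}_{\ell^1}\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{sup}, $a_k\lesssim k^{-1/2}\norm{V_k(0)}_{L^2}+\alpha_k$, where $\alpha_k^2=k^{-1}\norm{V_k}_{L^2_{t,x}}\norm{\partial_tV_k}_{L^2_{t,x}}$. The first term is summable by \eqref{emb}. By the Cauchy--Schwarz inequality, $\sum\alpha_k^2\lesssim\gamma^{-1}\gamma=1$. Also $\alpha_k^2\lesssim k^{-1}\cdot k^{1/2}\cdot\gamma k=(\eps k)^{1/2}$, so $\sum_{k\le K}\alpha_k\lesssim1$. Finally, $b_k\lesssim\gamma^{-1}k^{-1/2}=(\eps k)^{-1/2}$, which is summable over $k>K$.
\end{proof}

The Schr\"odinger component will be measured in the norms
\begin{align*}
\norm{u}_{S_0}&=\norm{u}_{L^\infty_xL^2_t}+\Big(\sum_kk\norm{u_k}_{L^\infty_tL^2_x}^2+k^{3/2}\norm{u_k}_{L^4_xL^2_t}^2\Big)^{1/2},\\
\norm{u}_S&=\norm{u}_{S_0}+\Big(\sum_kk^{-5/2}\norm{\partial_tu_k}_{L^4_xL^2_t}^2\Big)^{1/2}.
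\end{align*}
Both control $L^\infty_tH^{1/2}$. Let $DF(t)=-i\int_0^te^{i(t-s)\Delta}F(s)\,ds$.

We need two classical estimates in $\R^3$. The first is the Stein--Tomas theorem \cite[Chapter IX]{St93}: on the sphere $\Sigma_\rho$ of radius $\rho$, with surface measure $dS$,
\begin{equation}\label{ST}
\norm{\widehat{g\,dS}}_{L^4}\lesssim\rho^{1/4}\norm{g}_{L^2(\Sigma_\rho)}.
\end{equation}
The second is the resolvent estimate of Kenig, Ruiz and Sogge \cite{KRS87}:
\begin{equation}\label{KRS}
\norm{(\Delta+z)^{-1}f}_{L^4}\lesssim|z|^{-1/4}\norm{f}_{L^{4/3}},\qquad z\in\C\setminus\R.
\end{equation}

\begin{lemma}\label{Llin}
We have
\begin{equation}\label{lin1}
\norm{e^{it\Delta}f}_S\lesssim\norm{f}_{H^{1/2}},\qquad\norm{DF}_{S_0}\lesssim\norm{F}_{L^1_tH^{1/2}}.
\end{equation}
If the spatial frequencies of $F$ lie in the support of the symbol of $P_k$, then
\begin{equation}\label{lin2}
\norm{DF}_{S_0}\lesssim k^{1/4}\norm{F}_{L^{4/3}_xL^2_t}.
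\end{equation}
\end{lemma}

\begin{proof}
Polar coordinates in $\xi$ and Plancherel's theorem in $t$ give
$$\norm{e^{it\Delta}f(x)}_{L^2_t(\R)}^2=C\int_0^\infty\Big|\int_{\Sigma_\rho}e^{ix\cdot\xi}\hat f\,dS\Big|^2\frac{d\rho}{\rho}.$$
Using the Cauchy--Schwarz inequality for the first bound, and Minkowski's inequality with \eqref{ST} for the second, we get
\begin{equation}\label{hom}
\norm{e^{it\Delta}f}_{L^\infty_xL^2_t}\lesssim\norm{f}_{\dot H^{1/2}},\qquad\norm{e^{it\Delta}f}_{L^4_xL^2_t}\lesssim\norm{f}_{\dot H^{-1/4}}.
\end{equation}
For the piece $k=1$ we use Bernstein's inequality and $|I|\le1$ instead. This proves the first estimate in \eqref{lin1}, and the second follows by Minkowski's inequality.

For $k=1$, \eqref{lin2} follows from \eqref{lin1} and Bernstein's inequality. Let $k\ge2$. The dual of \eqref{hom} gives $\norm{DF}_{L^\infty_tL^2_x}\lesssim k^{-1/4}\norm{F}_{L^{4/3}_xL^2_t}$. Next, for $f$ with frequencies $|\xi|\sim k$ and all $z\notin\R$,
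$$\norm{(\Delta+z)^{-1}f}_{L^4}\lesssim k^{-1/2}\norm{f}_{L^{4/3}}.$$
This follows from \eqref{KRS} when $|z|\ge k^2/16$. Otherwise it follows from Bernstein's inequality and the bound $Ck^{-2}$ on $L^2$.

Extend $F$ by zero outside $I$. For $\nu>0$, the Fourier transforms in time of $e^{-\nu t}DF$ and $e^{-\nu t}F$ are related by $(\Delta-\lambda+i\nu)^{-1}$, where $\lambda$ is the time frequency. Apply Plancherel's theorem and the embeddings $L^2_\lambda L^4_x\subset L^4_xL^2_\lambda$ and $L^{4/3}_xL^2_\lambda\subset L^2_\lambda L^{4/3}_x$, and let $\nu\to0$. We obtain
$$\norm{DF}_{L^4_xL^2_t}\lesssim k^{-1/2}\norm{F}_{L^{4/3}_xL^2_t}.$$
The $L^\infty_xL^2_t$ bound follows from this by Bernstein's inequality.
\end{proof}

\section{Nonlinear estimates}

We now estimate the two quadratic terms of \eqref{Z} on the interval $I$. The estimates are critical, and a logarithmic loss would show up in the final rate, so we keep track of the summation over frequencies.

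Suppose $\norm{u}_S\le1$, and put
$$\mu_k=k^{1/2}\norm{u_k}_{L^\infty_tL^2_x}+k^{3/4}\norm{u_k}_{L^4_xL^2_t}+k^{-5/4}\norm{\partial_tu_k}_{L^4_xL^2_t},$$
so that $\norm{\mu}_{\ell^2}\lesssim1$. Bernstein's inequality and \eqref{sup} give $\norm{u_j}_{L^4_xL^\infty_t}\lesssim j^{1/4}\mu_j$. Hence the function $v=u_{\le k/16}$, which vanishes for $k<16$, satisfies
\begin{equation}\label{low}
\begin{gathered}
\norm{v}_{L^\infty_xL^2_t}+\norm{v}_{L^4_xL^2_t}\lesssim1,\qquad\norm{v}_{L^\infty_{t,x}}\lesssim k\tilde\mu_k,\\
\norm{\partial_tv}_{L^4_xL^2_t}\lesssim k^{5/4}\tilde\mu_k,\qquad\norm{v}_{L^4_xL^\infty_t}\lesssim k^{1/4}\tilde\mu_k.
\end{gathered}
\end{equation}

\begin{lemma}\label{LS}
Let $p_k=k^{-1/2}\norm{P_k(Vu)}_{L^2_{t,x}}$. Then
$$\norm{D(Vu)}_S+\norm{p}_*\lesssim\norm{V}_Z\norm{u}_S.$$
\end{lemma}

\begin{proof}
Normalize $\norm{V}_Z=\norm{u}_S=1$ and write $Vu=V_1u+\sum_kG_k+\sum_kF_k$, where
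$$G_k=P_k(V_{>1}u_{>k/16}),\qquad F_k=P_k(V_{>1}u_{\le k/16}).$$
We first bound $p$ and the $S_0$ norm of $D(Vu)$.

\emph{The term $V_1u$.} Since $\norm{V_1}_{L^\infty_tW^{1,\infty}}\lesssim1$, we have $\norm{V_1u}_{L^\infty_tH^{1/2}}\lesssim1$, and \eqref{lin1} applies. The contribution to $p_k$ is $O(k^{-1/2})$.

\emph{The terms $G_k$.} For $j>k/16$, only the pieces $V_m$ with $m\le64j$ contribute to $P_k(V_{>1}u_j)$. Thus
$$k^{1/4}\norm{G_k}_{L^{4/3}_xL^2_t}\lesssim k^{1/4}\sum_{j>k/16}\ \sum_{m\le64j}m^{1/2}a_m\,j^{-3/4}\mu_j\lesssim\sum_{j>k/16}(k/j)^{1/4}\tilde a_j\mu_j.$$
The right side is bounded in $\ell^1$, because $\tilde a$ and $\mu$ are bounded in $\ell^2$. So \eqref{lin2} gives $\sum_k\norm{DG_k}_{S_0}\lesssim1$. By Bernstein's inequality, $k^{-1/2}\norm{G_k}_{L^2_{t,x}}$ is bounded in $\ell^1$ as well.

\emph{The terms $F_k$.} Here $k\ge16$ and $F_k=\sum_{k/4\le m\le4k}P_k(V_mv)$, with $v$ as in \eqref{low}. H\"older's inequality gives
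\begin{equation}\label{Fk}
\norm{F_k}_{L^2_{t,x}}\lesssim k^{1/2}\tilde a_k,
\end{equation}
which completes the proof that $\norm{p}_*\lesssim1$. Set $z_k=\Delta^{-1}F_k$. An integration by parts in time gives
\begin{equation}\label{NF}
DF_k=z_k-e^{it\Delta}z_k(0)-iD(\partial_tz_k).
\end{equation}
By \eqref{low}, \eqref{Fk} and the bound $\norm{V_m}_{L^\infty_{t,x}}\lesssim m^2b_m$,
$$k^{1/2}\norm{z_k}_{L^\infty_tL^2_x}+\norm{z_k}_{L^\infty_xL^2_t}\lesssim\tilde b_k,\qquad k^{3/4}\norm{z_k}_{L^4_xL^2_t}\lesssim\tilde a_k.$$
Since $\tilde b\in\ell^1$ and $\tilde a\in\ell^2$, the first two terms of \eqref{NF}, summed over $k$, are bounded in $S_0$. For the third we use $\norm{\partial_tV_m}_{L^2_{t,x}}\lesssim\gamma m$ and \eqref{low}:
\begin{align*}
k^{1/4}\norm{\partial_tz_k}_{L^{4/3}_xL^2_t}&\lesssim k^{-7/4}\sum_{m\sim k}\Big(\norm{V_m}_{L^2_xL^\infty_t}\norm{\partial_tv}_{L^4_xL^2_t}+\norm{\partial_tV_m}_{L^2_{t,x}}\norm{v}_{L^4_xL^\infty_t}\Big)\\
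&\lesssim\tilde a_k\tilde\mu_k+k^{-1/2}\tilde\mu_k.
\end{align*}
This is bounded in $\ell^1$, and \eqref{lin2} applies.

We have shown that $w=D(Vu)$ is bounded in $S_0$. The equation $i\partial_tw_k=-\Delta w_k+P_k(Vu)$ and Bernstein's inequality give
$$k^{-5/4}\norm{\partial_tw_k}_{L^4_xL^2_t}\lesssim k^{3/4}\norm{w_k}_{L^4_xL^2_t}+p_k,$$
so $w$ is bounded in $S$.
\end{proof}

By Lemmas \ref{Llin} and \ref{LS}, there is an absolute constant $\delta\in(0,1)$ with the following property. If $\norm{V}_Z\le\delta$ and
\begin{equation}\label{LSeq}
i\partial_tu+\Delta u=Vu,
\end{equation}
then $\norm{u}_S\lesssim\norm{u(0)}_{H^{1/2}}$. If $(V',u')$ is a second such pair and $u'(0)=u(0)$, then $u-u'=D(V(u-u'))+D((V-V')u')$. Hence
\begin{equation}\label{Lip}
\norm{u-u'}_{L^\infty_tH^{1/2}}\lesssim\norm{V-V'}_Z\norm{u(0)}_{H^{1/2}}.
\end{equation}

We turn to the source term of the wave equation.

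\begin{lemma}\label{LW}
Let $\norm{V}_Z\le\delta$ and let $u$ solve \eqref{LSeq}. Then
$$\Big\Vert\Omega^{-1}\int_Ie^{\pm i\eps s|\nabla|}\Delta|u(s)|^2ds\Big\Vert_Y\lesssim\gamma^{-1}\norm{u(0)}_{H^{1/2}}^2.$$
\end{lemma}

\begin{proof}
Normalize $\norm{u}_S=1$ and put $\mathcal I_kF=\int_Ie^{\pm i\eps s|\nabla|}P_kF(s)\,ds$. By \eqref{OmY}, it is enough to prove
\begin{equation}\label{Wk}
\norm{\mathcal I_k|u|^2}_{L^2}\lesssim(1+\eps k)^{1/2}k^{-3/2}d_k,\qquad\norm{d}_*\lesssim1.
\end{equation}
From \eqref{sup} we have $\norm{e^{\mp i\eps s|\nabla|}P_kg}_{L^2_xL^\infty_s}\lesssim(1+\eps k)^{1/2}\norm{g}_{L^2}$. By duality,
\begin{equation}\label{dual}
\norm{\mathcal I_kF}_{L^2}\lesssim(1+\eps k)^{1/2}\norm{F}_{L^2_xL^1_t}.
\end{equation}
With $v=u_{\le k/16}$,
$$P_k|u|^2=P_k|u_{>k/16}|^2+2\,\mathrm{Re}\sum_{k/4\le m\le4k}P_k(u_m\bar v).$$
The first term is acceptable, since $\norm{u_{>k/16}}_{L^4_xL^2_t}^2\lesssim k^{-3/2}\tilde\mu_k^2$ and $\tilde\mu^2\in\ell^1$.

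The second term is present only for $k\ge16$. Conjugation merely changes the sign in $\mathcal I_k$, so it suffices to treat $u_m\bar v$. By \eqref{LSeq},
$$u_m\bar v=\big(\Delta^{-1}P_m(Vu)\big)\bar v+i(\Delta^{-1}u_m)\partial_t\bar v-i\partial_t\big((\Delta^{-1}u_m)\bar v\big).$$
By \eqref{low}, the first two terms on the right are bounded in $L^2_xL^1_t$ by
$$k^{-2}\norm{P_m(Vu)}_{L^2_{t,x}}\norm{v}_{L^\infty_xL^2_t}+k^{-2}\norm{u_m}_{L^4_xL^2_t}\norm{\partial_tv}_{L^4_xL^2_t}\lesssim k^{-3/2}(\tilde p_k+\tilde\mu_k^2),$$
and we apply \eqref{dual}. In the contribution of the third term we integrate by parts in $s$. The boundary terms are bounded in $L^2$ by
$$k^{-2}\norm{u_m}_{L^\infty_tL^2_x}\norm{v}_{L^\infty_{t,x}}\lesssim k^{-3/2}\tilde\mu_k^2.$$
By \eqref{dual}, the term in which the derivative falls on the exponential is bounded by
$$\eps k(1+\eps k)^{1/2}k^{-2}\norm{u_m}_{L^4_xL^2_t}\norm{v}_{L^4_xL^2_t}\lesssim(1+\eps k)^{1/2}k^{-7/4}.$$
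Thus \eqref{Wk} holds with $d_k=\tilde p_k+\tilde\mu_k^2+k^{-1/4}$, and $\norm{d}_*\lesssim1$ by Lemma \ref{LS}.
\end{proof}

\section{Lower bounds for the rate of blow-up}\label{S4}

We first iterate the preceding estimates for solutions of \eqref{Z}. Let
$$\gamma\le\theta\le1/2,\qquad T=\theta/\gamma\ge1.$$
The system is invariant under $(\psi,n)(t)\mapsto(\bar\psi,n)(-t)$, so the next three lemmas also hold backward in time.

\begin{lemma}\label{Lr}
Let $T'\le T$. If $\norm{n}_{Z([0,T'])}\le\delta$ and $\norm{\psi}_{H^{1/2}}\le A$ on $[0,T']$, then $r=n-\nl$ satisfies, on $[0,T']$,
\begin{equation}\label{r}
y[r]+\norm{\Omega^{-1}(T^{-1}+\eps|\nabla|)r}_Y\lesssim\theta A^2.
\end{equation}
\end{lemma}

\begin{proof}
We have
$$(\partial_t\pm i\eps|\nabla|)r(t)=\eps\int_0^te^{\pm i\eps(t-s)|\nabla|}\Delta|\psi(s)|^2ds.$$
Split $[0,t]$ into at most $2T$ intervals of length at most $1$, and apply Lemma \ref{LW} on each. This gives
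$$\norm{\Omega^{-1}\partial_tr}_Y+\norm{\Omega^{-1}\eps|\nabla|r}_Y\lesssim\eps T\gamma^{-1}A^2=\theta A^2.$$
Integrating the bound on $\partial_tr$ yields $\norm{\Omega^{-1}T^{-1}r}_Y\lesssim\theta A^2$. Finally, $T^{-1}\ge\gamma$, so the bound on $\norm{r}_Y$ follows.
\end{proof}

The next lemma is the adiabatic estimate. It does not require $\psi$ to have finite energy.

\begin{lemma}\label{Lad}
There is an absolute constant $\delta_1>0$ such that if $T'\le1/\gamma$ and $y[n]\le\delta_1$ on $[0,T']$, then
$$\norm{n}_{Z([0,T'])}\le\delta,\qquad\sup_{[0,T']}\norm{\psi}_{H^{1/2}}\lesssim\norm{\psi(0)}_{H^{1/2}}.$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{yZ}. Let $V=P_{\le K}n$, and let $U(t,s)$ be the propagator of \eqref{LSeq}, which is unitary on $L^2$. For a solution $u$ of \eqref{LSeq}, put
$$\mathcal E=\norm{u}_{H^1}^2+\int V|u|^2dx.$$
By \eqref{form}, $\mathcal E\sim\norm{u}_{H^1}^2$ if $\delta_1$ is small. By \eqref{form} and \eqref{yZ},
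$$|\mathcal E'|=\Big|\int\partial_tV|u|^2dx\Big|\lesssim\gamma\mathcal E.$$
So $U(t,s)$ is uniformly bounded on $H^1$ for $s,t\in[0,T']$. By interpolation it is uniformly bounded on $H^{1/2}$.

Divide $[0,t]$ by points $0=s_0<\dots<s_J=t$, with steps at most $1$ and $J\le2/\gamma$. Put $e_j=\psi(s_j)-U(s_j,s_{j-1})\psi(s_{j-1})$. By \eqref{yZ}, $\norm{n-V}_Z\lesssim\gamma\delta_1$. Therefore \eqref{Lip} gives $\norm{e_j}_{H^{1/2}}\lesssim\gamma\delta_1\norm{\psi(s_{j-1})}_{H^{1/2}}$. Since $\psi(t)=U(t,0)\psi(0)+\sum_jU(t,s_j)e_j$, we obtain
$$\norm{\psi(t)}_{H^{1/2}}\lesssim\norm{\psi(0)}_{H^{1/2}}+\delta_1\sup_{[0,T']}\norm{\psi}_{H^{1/2}}.$$
The last term is absorbed if $\delta_1$ is small.
\end{proof}

\begin{lemma}\label{Llife}
There is an absolute constant $\eta>0$ such that if
$$y[n](0)\le\eta,\qquad\norm{\psi(0)}_{H^{1/2}}\le A,\qquad\theta A^2\le\eta,$$
then the solution of \eqref{Z} exists on $[0,T]$ and satisfies \eqref{r} there.
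\end{lemma}

\begin{proof}
As long as $t\le T$ and $y[n]\le\delta_1$, Lemma \ref{Lad} gives $\norm{n}_Z\le\delta$ and $\norm{\psi}_{H^{1/2}}\lesssim A$. Then \eqref{free} and Lemma \ref{Lr} give $y[n]\le C\eta+C\theta A^2\le\delta_1/2$, provided $\eta$ is small. By continuity these bounds persist, and the continuation criterion of Section 2 applies.
\end{proof}

We return to a solution of \eqref{z1}--\eqref{z2} with $t^*<\infty$. Note that $M>0$, since otherwise the system reduces to the free wave equation. Put $A^2=2(1+M)$. The number $\theta$ will be chosen small, depending only on $M$. For $\tau\le\theta^4/3$, let $\eps$ be a power of $2$ such that
\begin{equation}\label{choice}
\tau\le\theta\eps^{3/2}<3\tau.
\end{equation}
Then $\gamma\le\theta$. We rescale by \eqref{scale} with $t_0=t$. The rescaled solution blows up at the time $\tau/\eps^2\le T$.

With the notation $R_\eps h=\eps^2h(\eps\,\cdot)$, the rescaled data are
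\begin{equation}\label{data}
n^\eps(0)=R_\eps n(t),\qquad\Omega^{-1}\partial_tn^\eps(0)=R_\eps(\eps^{-3/2}+|\nabla|)^{-1}n_t(t).
\end{equation}
We have $[R_\eps h]_{\eps j}=\eps^{1/2}[h]_j$. Hence, for $0\le\ell<3/2$ and $-1/2<\sigma<3/2$,
\begin{equation}\label{Rh}
\norm{R_\eps h}_Y\lesssim\eps^{\ell+1/2}\norm{h}_{H^\ell},\qquad\norm{R_\eps h}_B\lesssim\eps^{\sigma+1/2}\norm{h}_{H^\sigma}.
\end{equation}
Also, by \eqref{choice},
\begin{equation}\label{mult}
(\eps^{-3/2}+|\xi|)^{-1}\le4\theta^{-1}(\tau^{-1}+\ip{\xi})^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\tau>\theta^4/3$, all the bounds follow from $\norm{\psi}_{L^2}=M^{1/2}$. Assume $\tau\le\theta^4/3$ and $\theta A^2\le\eta$.

Suppose that the left side of \eqref{T1a} is at most $\eta'\eps^{-\ell-1/2}$, where $\eta'\le1$. Then $\norm{\psi^\eps(0)}_{\dot H^{\ell+1/2}}\le1$, so $\norm{\psi^\eps(0)}_{H^{1/2}}\le A$. By \eqref{data}--\eqref{mult}, $y[n^\eps](0)\lesssim\eta'/\theta$. If $\eta'$ is small in terms of $\ell$ and $\theta$, Lemma \ref{Llife} shows that the rescaled solution exists on $[0,T]$, a contradiction. Since $\eps^{-\ell-1/2}\ge(\theta/(3\tau))^{(1+2\ell)/3}$, this proves \eqref{T1a} and \eqref{T1sum}.

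To prove \eqref{T1b}, suppose that its left side is at most $\eta'\eps^{-\ell-1/2}$. We recover the missing bound on $n_t$ by induction on scales. For each power of two $\eps'\le\eps$, let $Q(\eps')=y[n^{\eps'}](0)$, where $Y$, $\Omega$ and $T$ are now those associated with $\eps'$. By \eqref{data} and \eqref{Rh} with $\ell=0$, $Q(\eps')\to0$ as $\eps'\to0$. Moreover,
\begin{equation}\label{double}
Q(2\eps')\le C_1Q(\eps')
\end{equation}
with an absolute constant $C_1$. Indeed, in the original variables, doubling $\eps'$ changes the weight of each shell by a bounded factor. It also moves two shells from the first sum in the definition of $Y$ to the second, at a frequency where the two weights are comparable.

Suppose that $Q(\eps')\le\eta$. By \eqref{choice}, the rescaled interval $[-T/3,0]$ corresponds to a subinterval of $[t-\tau,t]$. On it, $\norm{n^{\eps'}}_Y\lesssim\eta'$ and $\norm{\psi^{\eps'}}_{H^{1/2}}\le A$. By Lemma \ref{Llife} applied backward, \eqref{r} holds there. For $s\in[-T/3,0]$, write
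$$\frac{\sin(\eps's|\nabla|)}{\eps'|\nabla|}\partial_tn^{\eps'}(0)=n^{\eps'}(s)-\cos(\eps's|\nabla|)n^{\eps'}(0)-r(s).$$
Apply $\Omega^{-1}(T^{-1}+\eps'|\nabla|)$, whose symbol is at most $1/\theta$. Then take the modulus of the Fourier transform and average in $s$. The average of $|\sin(\eps's|\xi|)|/(\eps'|\xi|)$ is at least $c(T^{-1}+\eps'|\xi|)^{-1}$. Minkowski's inequality and \eqref{r} therefore give
$$Q(\eps')\le C\eta'/\theta+C\theta A^2.$$
Choose $\theta$, and then $\eta'$, so that the right side is at most $\eta/C_1$. If $\eps'<\eps$, then \eqref{double} gives $Q(2\eps')\le\eta$. By induction, $Q(\eps)\le\eta$, and Lemma \ref{Llife} again yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $n_t$ need not belong to $\dot H^{-1}$, we modify the Hamiltonian as in \cite{GM94}. Let $q=P_1n_t(0)$ and
$$\mathcal H=\norm{\nabla\psi}_{L^2}^2+\int n|\psi|^2dx+\tfrac12\norm{n}_{L^2}^2+\tfrac12\norm{|\nabla|^{-1}(n_t-q)}_{L^2}^2.$$
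Then $\mathcal H'=\int q(n+|\psi|^2)\,dx$. This is bounded on $[0,t^*)$, because $q\in L^2\cap L^\infty$ has bounded frequency. Hence $\mathcal H\le E$ for some $E>0$. By the Gagliardo--Nirenberg inequality, a bound on $\norm{n}_{L^2}$ then bounds the energy norm. In particular, the maximal times in the energy space and in $H_0$ coincide.

After rescaling, the frequencies of $q$ lie in $|\xi|\le1$. So $\eps^2\mathcal H\le\eps^2E$ and \eqref{form} give
\begin{multline*}
\norm{\nabla\psi^\eps}_{L^2}^2+\tfrac12\gamma^2\norm{n^\eps}_{L^2}^2+\tfrac12\gamma^{-2}\norm{P_{>1}\partial_tn^\eps}_{H^{-1}}^2\\
\le\eps^2E+C\norm{n^\eps}_B\big(M+\norm{\nabla\psi^\eps}_{L^2}^2\big).
\end{multline*}
Consequently there is $\beta=\beta(M)>0$ with the following property, for $\eps$ small in terms of $E$. On any interval where $\norm{n^\eps}_B\le\beta$, we have $\norm{n^\eps}_Z\le\delta$ and $\norm{\psi^\eps}_{H^{1/2}}\le A$. Choose $\theta=\theta(M)$ so that, on such an interval containing $0$ and contained in $[-T,T]$, Lemma \ref{Lr} gives $\norm{r}_B\le\beta/8$. We claim that
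\begin{equation}\label{claim}
\sup_{0\le s\le\tau/\eps^2}\norm{\nl(s)}_B>\beta/2.
\end{equation}
Otherwise, a continuity argument gives $\norm{n^\eps}_B\le5\beta/8$ up to the blow-up time, and the solution can be continued past it.

The bound \eqref{T2a} follows from \eqref{claim}, \eqref{free} and \eqref{choice}--\eqref{mult}.

For \eqref{T2b}, suppose that $\norm{n^\eps}_B\le\beta/8$ on $[-\tau/\eps^2,0]$. Then $\norm{\nl}_B\le\beta/4$ on this interval. The identity
$$\nl(s)=2\cos(\eps s|\nabla|)n^\eps(0)-\nl(-s)$$
gives $\norm{\nl(s)}_B\le\beta/2$ for $0\le s\le\tau/\eps^2$, which contradicts \eqref{claim}. So $\norm{n^\eps}_B>\beta/8$ somewhere on $[-\tau/\eps^2,0]$, and \eqref{T2b} follows from \eqref{Rh} and \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $\ell>1/2$, data in $H_\ell$ belong to the energy space. We have
$$\sup_{s\le t}\norm{n(s)}_{H^{\ell-1}}\le\norm{n(0)}_{H^{\ell-1}}+\int_0^t\norm{n_t(s)}_{H^{\ell-1}}ds,$$
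so \eqref{T2b} with $\sigma=\ell-1$ gives the first part of \eqref{Ca}. If the upper limit in \eqref{Ca} were zero, the integral would be $o(\tau^{-(2\ell-1)/3})$.

For \eqref{Cb}, we may assume $\ell\le\kappa<\ell+1/2\le1$. Suppose that $\norm{n}_{H^\ell}+\norm{n_t}_{H^{\ell-1}}\le C\tau^{-\kappa}$ on $[0,t^*)$, and let $k$ be large. When $\tau\ge1/k$, we have $\norm{P_kn(t)}_{L^2}\lesssim k^{\kappa-\ell}$. After that time, $P_kn$ changes in $L^2$ by at most $Ck^{1-\ell}\int_0^{1/k}s^{-\kappa}ds\lesssim k^{\kappa-\ell}$. Thus $n$ is bounded in $H^\sigma$ for $-1/2<\sigma<\ell-\kappa$, which contradicts \eqref{T2b}.
\end{proof}

It remains to justify Remark \ref{sharp}. By \cite[Theorem 1.1]{Y26}, there are solutions with $H^\infty$ data that blow up at a finite time $t^*$ and for which
$$\tau\,\psi(t,\tau^{2/3}\,\cdot)\quad\text{and}\quad\tau^{4/3}n(t,\tau^{2/3}\,\cdot)$$
are bounded in every $H^s$ as $t\to t^*$. For such a solution and $s\ge0$,
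$$\norm{\psi}_{L^\infty}\lesssim\tau^{-1},\qquad\norm{\psi}_{H^s}\lesssim\tau^{-2s/3},\qquad\norm{n}_{H^s}\lesssim\tau^{-(1+2s)/3}.$$
By \eqref{z2}, for $\sigma>-2$,
$$\norm{n_{tt}}_{H^\sigma}\lesssim\norm{n}_{H^{\sigma+2}}+\norm{\psi}_{L^\infty}\norm{\psi}_{H^{\sigma+2}}\lesssim\tau^{-(7+2\sigma)/3}.$$
Integrating in time, we get $\norm{n_t}_{H^\sigma}\lesssim\tau^{-(4+2\sigma)/3}$ for $\sigma>-2$, and then $\norm{n}_{H^\sigma}\lesssim\tau^{-(1+2\sigma)/3}$ for $\sigma>-1/2$. Since $(\tau^{-1}+\ip{\xi})^{-1}\le\tau$, the left sides of \eqref{T1a}, \eqref{T1b}, \eqref{T2a} and \eqref{T2b} are bounded by constant multiples of the right sides. Taking $\sigma=\ell-1$ gives $\norm{n_t}_{H^{\ell-1}}\lesssim\tau^{-2(1+\ell)/3}$, so \eqref{Ca} is optimal as well.

\end{document}
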